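# Hardness of Approximate Continuous-Variable Sampling from Photon-Added or Photon-Subtracted Squeezed States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that continuous-variable sampling is classically hard even approximately, under the same conjecture as Boson Sampling. Our circuits consist of $M$ identical multi-photon-subtracted (or photon-added) squeezed states, a passive interferometer, and homodyne detectors of inverse-polynomial resolution. Fix any $\alpha>0$. If the Permanent-of-Gaussians Conjecture holds and the polynomial hierarchy does not collapse, no efficient classical sampler comes within total variation distance $1-2^{-M^{1-\alpha}}$ of their output. Earlier results for photon-subtracted inputs and Gaussian detection tolerated only exponentially small errors and bins. The number of photons subtracted per mode grows in our construction, but is at most $M^\alpha$. For fixed inputs, we prove that exact sampling is hard for every pure non-Gaussian state, with homodyne or unbalanced eight-port homodyne detection.

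## I. Introduction

Sampling problems give some of the best evidence that restricted quantum devices can outperform classical computers. The evidence comes in two strengths. Hardness of *exact* sampling needs only one output probability that is hard to estimate. Hardness of *approximate* sampling, which allows an error in total variation distance, needs typical outcomes to be hard. Only the second kind of statement applies to a device of finite accuracy. For Boson Sampling, Aaronson and Arkhipov derived it from two conjectures on Gaussian permanents [1]. Koehler and Leung have since proved the anticoncentration conjecture [2], which leaves the Permanent-of-Gaussians Conjecture.

In Continuous-Variable (CV) optics, circuits whose elements all have nonnegative Wigner functions are classically simulable [3]. The required negativity may be placed in the detectors, in the evolution or in the input. With photon counters, approximate hardness is known for photon-subtracted squeezed states [4] and for small cat states [5]. With a nonlinear evolution and Gaussian detectors, exact hardness is known [6].

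The third option keeps both the evolution and the detectors Gaussian. Exact hardness was proved for single-photon inputs by Lund, Rahimi-Keshari and Ralph [7] and by Chakhmakhchyan and Cerf [8]. Chabaud *et al.* [9] proved it for single-photon-subtracted or single-photon-added squeezed states with unbalanced eight-port homodyne detection, a model they called CV Sampling (CVS). Chabaud and Walschaers later mapped general bosonic computations to samplers of this type [10].

All these proofs use one exponentially unlikely outcome, which an approximate sampler can ignore. Approximate hardness is left open in Refs. [7, 9]. One can import it by encoding qubit circuits with magic states [11] into grid states [12], but this calls for encoded inputs and for conjectures about qubit circuits. Reference [9] also leaves open the cases of ordinary homodyne detection and of other non-Gaussian inputs.

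In this work we prove approximate hardness of CVS with multi-photon subtraction, assuming only the Permanent-of-Gaussians Conjecture and the non-collapse of the polynomial hierarchy. The interferometers belong to the class of Ref. [9], the squeezing is constant, and the detection is ordinary homodyne. The Gaussian matrix is not encoded in the interferometer. It is read from the measurement outcomes, and it appears with a probability weighted by its squared permanent. We also show that exact hardness holds for every pure non-Gaussian input.

Several ingredients have precedents. Fefferman and Umans considered distributions in which the outcome is the argument of a permanent [13]. Permanents arise from weak excitations of a bipartite spin system in Refs. [14, 15], and heralding a random set of active modes is the idea of scattershot sampling [16]. Our treatment of errors close to one adapts the relative-entropy argument of Aaronson [17]; see Ref. [18] for a direct product theorem for shallow samplers.

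Section II defines the circuits and Sec. III outlines the proof, which is given in Sec. IV. Section V contains the extensions, including the result for arbitrary non-Gaussian inputs. Section VI discusses implementations and Sec. VII concludes.

## II. Definition of the circuit family

We take $[\hat q,\hat p]=\mathrm i$ and write $\hat T_u=e^{-\mathrm iu\hat p}$ for the translation of $q$ by $u$. The squeezed vacuum $|s\rangle$ has a wave function proportional to $e^{-q^2/2s^2}$. We fix a rational $s>1$, on which implicit constants may depend.

Let $|s,k\rangle$ be the normalized state $\hat a^k|s\rangle$. Every input mode is prepared in
$$
|\psi\rangle=\cos\vartheta\,|s,k\rangle+\sin\vartheta\,|s,k+1\rangle. \tag{1}
$$
For $\sin\vartheta\ne0$ this is proportional to $(c+\hat a)\hat a^k|s\rangle$ with $c$ real. It describes $k$ ordinary subtractions followed by one displaced subtraction [19]. The two kinds of input in Ref. [9] are $k=0$ with $\vartheta=0$ or $\pi/2$.

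The interferometer acts as $\hat b=Q\hat a$, with
$$
Q=e^{-\mathrm i\pi\Sigma/4},\qquad \Sigma=1-2\Pi,
$$
where $\Pi$ is a real orthogonal projector. Thus $\Sigma$ is symmetric and orthogonal, as in Ref. [9]. The detector on mode $e$ measures $\hat y_e=(e^{-\mathrm i\pi/4}\hat b_e+\text{h.c.})/\sqrt2$. Since $e^{-\mathrm i\pi/4}Q=\Pi-\mathrm i(1-\Pi)$, the measured observables are
$$
\hat y=\Pi\hat q+(1-\Pi)\hat p. \tag{2}
$$
Each outcome is rounded to the nearest multiple of the bin size $\eta$.

Our circuits are indexed by integers $1\le n\le t$. Here $n$ will be the size of a permanent and $t$ an accuracy parameter, which we always take sufficiently large. Set
$$
L=2t^2,\quad K=nt^8,\quad N=L^2K,\quad \epsilon=\frac1{2t^6},\quad k=2t^{26},\quad \eta=\frac1k, \tag{3}
$$
so that $N\epsilon^2=n$ and $N\le4t^{13}$. Choose $\vartheta\in(-\pi/4,0)$ with $\tan\vartheta=-(1-\epsilon)/(1+\epsilon)$.

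A *block* has $N$ modes, labeled $e=(i,j,l)$ with $1\le i,j\le L$ and $1\le l\le K$. We call $i$ the row and $j$ the column of the mode. Its projector is
$$
\Pi_{(i,j,l),(i',j',l')}=\frac{\delta_{ii'}+\delta_{jj'}}{LK}-\frac1N ,
$$
which projects onto the space $V$ of vectors of the form $v_{ijl}=u_i+u'_j$.

Fix $0<\alpha<1$. The circuit $\mathcal C_{n,t}$ consists of $R=t^{\lceil27/\alpha\rceil}$ independent blocks. It has $M=RN=\mathrm{poly}(t)$ modes, and $M^\alpha\ge t^{27}$. In particular $k+1\le M^\alpha$ and $\eta\ge M^{-\alpha}$.

A *classical sampler* is a Boolean circuit fed with uniform random bits. It may depend arbitrarily on $n$ and $t$. We write $d(\cdot,\cdot)$ for the total variation distance, which takes values in $[0,1]$.

## III. Auxiliary model and structure of the proof of hardness

Repeated photon subtraction produces cat-like states [20]. We need the following quantitative form of this fact, proved in Appendix A.

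**Lemma 1.** *Let $\Delta=2\sqrt{(s^2-1)k}$. There is a squeezed vacuum $|s'\rangle$, depending only on $s$, such that for $j\in\{k,k+1\}$*
$$
\Big\||s,j\rangle-\tfrac1{\sqrt2}\big(\hat T_{\Delta/2}+(-1)^j\hat T_{-\Delta/2}\big)|s'\rangle\Big\|=O(k^{-1/2}).
$$
*The same holds for photon addition, with $\Delta=2\sqrt{(s^2+1)k}$.*

With the parameters (3) we have $\Delta=\Theta(t^{13})$. Let $|g\rangle$ be the normalized restriction of $\hat T_{-\Delta/2}|s'\rangle$ to the interval $|q+\Delta/2|\le t$. The restriction changes the state by $e^{-\Omega(t^2)}$ in norm. Since $k$ is even, our choice of $\vartheta$ gives
$$
\||\psi\rangle-|\chi\rangle\|=O(t^{-13}),\qquad |\chi\rangle=\frac{(1+\epsilon\hat T_\Delta)|g\rangle}{\sqrt{1+\epsilon^2}}. \tag{4}
$$

The *two-peak model* is a block with input $|\chi\rangle^{\otimes N}$. We call a mode excited when it occupies the weak peak. The proof has two steps.

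1. The observables $\Pi\hat q$ count the excitations in each row and column. When $n$ rows and $n$ columns hold one excitation each, all matchings between them interfere. The observables $(1-\Pi)\hat p$ supply the phases of this interference, from which we form a random matrix weighted by its squared permanent (Theorem 1).
2. A sampler with a tiny overlap with the output of many blocks must, after conditioning, be accurate on one block. Approximate counting then estimates Gaussian permanents (Theorem 2).

## IV. Proof of hardness for CVS circuits

Let $\mathcal G$ be the law of an $n\times n$ matrix of independent standard complex Gaussians, and define
$$
f(X)=\frac{|\mathrm{Per}X|^2}{n!},\qquad \mathrm d\mu=f\,\mathrm d\mathcal G.
$$
We use the moments $\mathbb E_{\mathcal G}f=1$ and $\mathbb E_{\mathcal G}f^2=n+1$ [1]. The first shows that $\mu$ is a probability measure. We divide the $2n^2$ real coordinates of $X$ into cubic *cells* of side $h=t^{-2}$, and write $\bar\mu$ for the law of the cell of $X\sim\mu$.

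**Theorem 1.** *There is a polynomial-time randomized decoder that, given the binned outcome of one block, either rejects or returns a cell. It accepts with probability at least $1/(6\sqrt t)$. Conditioned on acceptance, the law of the cell is within distance $O(1/t)$ of $\bar\mu$.*

**Proof.** Steps (i) to (iii) concern the two-peak model. Step (iv) restores the finite resolution and the physical input.

(i) *Counting the excitations.* For $x\in\{0,1\}^N$ put $|x\rangle=\bigotimes_e\hat T_\Delta^{x_e}|g\rangle$. These states have disjoint supports, and
$$
|\chi\rangle^{\otimes N}=(1+\epsilon^2)^{-N/2}\sum_x\epsilon^{|x|}|x\rangle .
$$
The indicator vector of row $i$ lies in $V$. By Eq. (2), $\sum_{j,l}\hat y_{ijl}=\sum_{j,l}\hat q_{ijl}$. On the support of $|x\rangle$ we therefore have
$$
\Big|\sum_{j,l}\Big(\frac{y_{ijl}}\Delta+\frac12\Big)-\sum_{j,l}x_{ijl}\Big|\le\frac{LK(t+\eta)}{\Delta}=O(1/t),
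$$
whether or not $y$ has been binned. Rounding thus gives the number of excitations in row $i$ without error. The same holds for the columns.

The decoder accepts if the row counts are the indicator of a set $I$ and the column counts are the indicator of a set $J$, with $|I|=|J|=n$. A configuration $x$ with these counts is a bijection from $I$ to $J$, together with a value of $l$ for each of its $n$ pairs. The projection of the input onto this event is therefore
$$
\frac{\epsilon^nK^{n/2}}{(1+\epsilon^2)^{N/2}}\;\mathrm{Per}(\hat Z)\,|g\rangle^{\otimes N},\qquad
\hat Z_{ij}=\frac1{\sqrt K}\sum_{l=1}^Ke^{-\mathrm i\Delta\hat p_{ijl}}, \tag{5}
$$
where $i\in I$ and $j\in J$. The entries of $\hat Z$ commute.

Each pair $(I,J)$ has $n!K^n$ configurations. Using $N\epsilon^2=n$, the acceptance probability is
$$
\binom Ln^2\frac{n!\,K^n\epsilon^{2n}}{(1+\epsilon^2)^{N}}
\ge\frac{n^ne^{-n}}{n!}\prod_{m=0}^{n-1}\Big(1-\frac mL\Big)^2\ge\frac1{2e\sqrt n}. \tag{6}
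$$
The last step uses $n!\le e\sqrt n\,(n/e)^n$ and $L\ge2n^2$.

(ii) *Reading the matrix.* The decoder draws independent uniform angles $\xi_i,\zeta_j$ and forms
$$
X_{ij}=\frac{e^{\mathrm i(\xi_i+\zeta_j)}}{\sqrt K}\sum_{l=1}^Ke^{-\mathrm i\Delta y_{ijl}},\qquad i\in I,\ j\in J. \tag{7}
$$
For now we take $y$ unbinned. Adding a vector of $V$ to $y$ multiplies $X$ by row and column phases, which the random angles absorb. Hence, given $(I,J)$, the law of $X$ depends on $y$ only through $(1-\Pi)y$.

This vector is the outcome of $(1-\Pi)\hat p$, which commutes with the projection in step (i). We may therefore compute the law of $X$ by measuring all of $\hat p$ in the state (5) and using $p$ in place of $y$.

For every integer $m\ne0$, disjointness of supports gives $\langle g|e^{-\mathrm im\Delta\hat p}|g\rangle=0$. So in the state $|g\rangle^{\otimes N}$ the phases $e^{-\mathrm i\Delta p_e}$ are independent and exactly uniform. Let $\nu$ be the resulting law of $Z$. Its entries are independent normalized sums of $K$ uniform phases, and $\mathbb E_\nu f=1$.

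In the momentum representation, Eq. (5) multiplies the wave function by $\mathrm{Per}Z$. Conditioned on $(I,J)$, the matrix $Z$ thus has law $f\,\mathrm d\nu$. This law is invariant under row and column phases, so it is also the law of $X$.

(iii) *Passing to Gaussian entries.* Appendix B shows that each entry of $Z\sim\nu$ is within distance $O(K^{-2/3})$ of a standard complex Gaussian. Hence $d(\nu,\mathcal G)=O(n^2K^{-2/3})$.

Write the positive part of $\mathcal G-\nu$ as $\phi\,\mathrm d\mathcal G$. Then $0\le\phi\le1$ and $\mathbb E_{\mathcal G}\phi=d(\nu,\mathcal G)$. Both $f\nu$ and $\mu$ are probability measures, so the Cauchy–Schwarz inequality gives
$$
d(f\nu,\mu)=\mathbb E_{\mathcal G}[f\phi]\le\sqrt{(n+1)\,d(\nu,\mathcal G)}=O(t^{-7/6}). \tag{8}
$$

(iv) *Resolution and input.* The actual decoder evaluates Eq. (7) from the binned outcomes, using polynomially many bits for the angles and the arithmetic, and returns the cell of the result. This changes each entry by at most
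$$
\rho=\sqrt K\,\Delta\eta=O(t^{-17/2}).
$$
The cell can change only if $X$ lies in the set $\mathcal B$ of matrices having a real coordinate within $\rho$ of a cell boundary. We have $\mathcal G(\mathcal B)=O(n^2\rho/h)=O(t^{-9/2})$, and so
$$
\mu(\mathcal B)\le\sqrt{(n+1)\,\mathcal G(\mathcal B)}=O(t^{-7/4}).
$$
Together with Eq. (8), this proves the theorem for the two-peak model.

By Eq. (4), the trace distance between $|\psi\rangle^{\otimes N}$ and $|\chi\rangle^{\otimes N}$ is at most $\sqrt N\,\||\psi\rangle-|\chi\rangle\|=O(t^{-13/2})$. Conditioning on an event of probability $\Omega(t^{-1/2})$ increases a distance by a factor $O(\sqrt t)$. Since $2e<6$, both claims also hold for the physical input. ∎

We now recall the problem and the conjecture of Ref. [1].

**Problem 1** ($|\mathrm{GPE}|^2_\pm$). Given $X\sim\mathcal G$ and $\varepsilon_0,\delta_0>0$, estimate $|\mathrm{Per}X|^2$ to within $\pm\varepsilon_0\,n!$, with probability at least $1-\delta_0$ over $X$, in time $\mathrm{poly}(n,1/\varepsilon_0,1/\delta_0)$.

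**Conjecture 1** (Permanent-of-Gaussians). The analogous problem of estimating $\mathrm{Per}X$ to within $\pm\varepsilon_0|\mathrm{Per}X|$ is #P-hard. That is, $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BPP}^{\mathcal O}$ for any oracle $\mathcal O$ that solves it.

By Theorem 1.7 of Ref. [1], the two problems are polynomial-time equivalent if Gaussian permanents anticoncentrate. This is proved in Ref. [2], in the form $\Pr[|\mathrm{Per}X|\le\varepsilon\sqrt{n!}]=O(n\varepsilon^2)$. Conjecture 1 therefore implies that Problem 1 is #P-hard.

The next lemma passes from many blocks to one.

**Lemma 2.** *Let $P$ be a distribution on a countable set, and let $S$ be a distribution on $R$-tuples with $d(S,P^{\otimes R})\le1-\delta$. There are an index $r$ and a value $a$ of the first $r-1$ entries, of positive probability under $S$, such that the conditional law $S_a$ of the $r$th entry satisfies*
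$$
d(S_a,P)\le\sqrt{2\ln(1/\delta)/R}.
$$

**Proof.** The measure $\min(S,P^{\otimes R})$ has mass at least $\delta$. Let $W$ be its normalization. Then $W\le S/\delta$ and $W\le P^{\otimes R}/\delta$, so the relative entropies $D(W\|S)$ and $D(W\|P^{\otimes R})$ are both at most $\ln(1/\delta)$. The chain rule gives
$$
\sum_{r=1}^R\mathbb E_a\big[D(W_a\|S_a)+D(W_a\|P)\big]\le2\ln(1/\delta),
$$
where $a$ is the prefix of length $r-1$ of a sample from $W$. For some $r$ and $a$, the bracket is at most $2\ln(1/\delta)/R$. By the triangle inequality and Pinsker's inequality, $d(S_a,P)$ is at most the square root of the bracket. ∎

We can now state the main result.

**Theorem 2.** *Suppose that every circuit $\mathcal C_{n,t}$ has a classical sampler of size $\mathrm{poly}(M)$ whose output is within total variation distance $1-2^{-M^{1-\alpha}}$ of the binned quantum output.*

*(a) Problem 1 is then solvable in polynomial time with an NP oracle and polynomial advice.*

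*(b) If Conjecture 1 holds, the polynomial hierarchy collapses to its third level.*

**Proof.** (a) Let $P$ be the output law of one block and $S$ the law of the sampler. We apply Lemma 2 with $\delta=2^{-M^{1-\alpha}}$. Since
$$
\ln(1/\delta)/R\le N/M^\alpha\le4t^{-14},
$$
we obtain $r$ and $a$ with $d(S_a,P)=O(t^{-7})$. The advice consists of the sampler, $r$ and $a$.

Run the sampler and apply the decoder to block $r$. Let $S'$ be the law of the returned cell, conditioned on the prefix being $a$ and on acceptance. By Theorem 1,
$$
d(S',\bar\mu)=O(1/t).
$$

For any cell $C$, the number $S'(C)$ is a ratio of two counts of random strings, each defined by a polynomial-size circuit. Stockmeyer's algorithm [21] approximates such a count to relative error $1/t$ in randomized polynomial time with an NP oracle, however small the count is. Its failure probability can be made exponentially small, so its random bits can be fixed in the advice.

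Given $X$, let $C$ be its cell. We may ignore matrices with an entry of modulus greater than $t$, which have probability at most $n^2e^{-t^2}$. For the others, $\mathcal G(C)$ is a product of one-dimensional Gaussian integrals and can be computed to relative error $1/t$. We output the resulting estimate of
$$
\tilde f(X)=S'(C)/\mathcal G(C).
$$
Since $\mathbb E_{\mathcal G}\tilde f=1$, the relative errors contribute $O(1/t)$ to the mean absolute error.

It remains to compare $\tilde f$ with $f$. Let $\bar f=\mathbb E_{\mathcal G}[f\,|\,C]=\mu(C)/\mathcal G(C)$. Then
$$
\mathbb E_{\mathcal G}|\tilde f-\bar f|=2\,d(S',\bar\mu)=O(1/t). \tag{9}
$$
Next let $\bar X=\mathbb E_{\mathcal G}[X|C]$. Its entries are independent and centered, with variance $v\ge1-2h^2$. The entries of $X$ remain independent given $C$, and the permanent is multilinear, so $\mathbb E[\mathrm{Per}X|C]=\mathrm{Per}\bar X$. It follows that
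$$
\mathbb E\,|\mathrm{Per}X-\mathrm{Per}\bar X|^2=n!\,(1-v^n)\le2nh^2\,n!.
$$
The Cauchy–Schwarz inequality now gives
$$
\mathbb E|f-\bar f|\le2\,\mathbb E|f(X)-f(\bar X)|\le4h\sqrt{2n}=O(t^{-3/2}). \tag{10}
$$
By Eqs. (9) and (10) and Markov's inequality, the output is within $t^{-1/2}$ of $f(X)$, except with probability $O(t^{-1/2})$. Taking $t=\mathrm{poly}(n,1/\varepsilon_0,1/\delta_0)$ solves Problem 1.

(b) A polynomial-time reduction uses only polynomially many pairs $(n,t)$, so the total advice is polynomial. Part (a) and Conjecture 1 then give
$$
\mathsf P^{\#\mathsf P}\subseteq\mathsf{BPP}^{\mathsf{NP}}/\mathrm{poly}=\mathsf P^{\mathsf{NP}}/\mathrm{poly}.
$$
Toda's theorem [22] yields $\mathsf{NP}^{\mathsf{NP}}\subseteq\mathsf P^{\mathsf{NP}}/\mathrm{poly}$. The Karp–Lipton theorem [23], relativized to an NP oracle, gives $\mathsf{PH}=\Sigma_3^{\mathsf p}$. ∎

## V. Consequences and extensions

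### A. Photon-added squeezed states

Photon subtraction enters the proof only through Lemma 1, which also covers photon addition. Theorems 1 and 2 therefore hold when $\hat a$ is replaced by $\hat a^\dagger$ in the definition of $|s,k\rangle$.

### B. Size of the tolerated error

Theorem 2 excludes, in particular, samplers with any constant error below one. Its exponent is close to the best possible. Each input carries $O(k)$ photons on average, so with probability at least $1/2$ the outcome lies in a set of $2^{O(M\log M)}$ bins. A sampler that always returns the likeliest bin thus achieves distance $1-2^{-O(M\log M)}$.

### C. Inputs without displaced subtraction

The displaced subtraction serves to make the two peaks unequal. For the plain inputs $|s,k\rangle$, approximate hardness follows from a different established conjecture.

Let $\Gamma$ be the adjacency matrix of a graph on $n\le t$ vertices, and let $e(x)$ be the number of edges inside $x\in\{0,1\}^n$. Define
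$$
f_\Gamma(\theta)=2^{-n}\Big|\sum_x(-1)^{e(x)}e^{-\mathrm i\theta\cdot x}\Big|^2 .
$$
This is $2^n$ times the probability of finding the graph state in $\bigotimes_j(|0\rangle+e^{\mathrm i\theta_j}|1\rangle)/\sqrt2$.

Keep $k$, $\eta$ and $R$ as before, but let a block have $n$ modes, input $|s,k\rangle^{\otimes n}$, and interferometer
$$
Q=e^{\mathrm i\pi/4}(1+\Lambda^2)^{-1/2}(\Lambda-\mathrm i),\qquad\Lambda=\pi\Gamma/\Delta^2 .
$$

**Proposition 1.** *If these circuits have classical samplers as in Theorem 2, then $f_\Gamma(\theta)$ can be estimated to within $t^{-1/2}$, for all but a fraction $O(t^{-1/2})$ of the angles, in polynomial time with an NP oracle and polynomial advice.*

**Proof.** Equation (4) holds with $\epsilon=1$. The detectors measure $(1+\Lambda^2)^{-1/2}(\hat p+\Lambda\hat q)$. From the outcomes we can thus compute the value $\theta$ of $\Delta(\hat p+\Lambda\hat q')$ modulo $2\pi$, where $\hat q'_j=\hat q_j+\Delta/2$. This is equivalent to applying $e^{\mathrm i\hat q'^T\Lambda\hat q'/2}$ and then measuring $\Delta\hat p$.

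On the support of $|x\rangle$, this unitary equals $(-1)^{e(x)}$ up to a phase error $O(n^2t/\Delta)=O(t^{-10})$. As in step (ii) of Theorem 1, the law of $\theta$ is then within $O(t^{-10})$ of $f_\Gamma$ times the uniform measure.

Divide each circle into $t^2$ equal arcs, and take products of arcs as cells. Binning moves each $\theta_j$ by $O(\sqrt n\,\Delta\eta)$. Each marginal of $f_\Gamma$ is at most 2, so the cell changes with probability $O(t^{-9})$.

The sum defining $f_\Gamma$ is multilinear in the independent centered variables $e^{-\mathrm i\theta_j}$, so Eq. (10) holds by the same calculation. The rest of the proof of Theorem 2(a) is unchanged. ∎

For rectangular lattices, these are the output probabilities studied by Haferkamp *et al.* [24]. They prove that $f_\Gamma$ exceeds a constant on a constant fraction of the angles. Their hardness argument rests on the conjecture that relative approximation on such a fraction is #P-hard. Under that conjecture, the conclusion of Theorem 2(b) holds for plain photon-subtracted or photon-added squeezed vacua.

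### D. Fixed non-Gaussian inputs and choice of the detection

For an input that does not change with the circuit size, we obtain a general result on exact sampling. Eight-port homodyne detection projects onto displaced copies of a squeezed vacuum $|r\rangle$, and it is called unbalanced when $r\ne1$.

**Theorem 3.** *Fix any pure non-Gaussian single-mode state $|\varphi\rangle$, any $s\ge1$, and either homodyne or unbalanced eight-port homodyne detection. Consider the input $|\varphi\rangle^{\otimes m}|s\rangle^{\otimes m}$ followed by a passive interferometer $U$. Suppose that a classical algorithm, given $U$, $b$ and $b'$, samples the outcomes with bin size $2^{-b}$ to within distance $2^{-b'}$ in time $\mathrm{poly}(m,b,b')$. Then the polynomial hierarchy collapses to its third level.*

**Proof.** (i) *Accessible amplitudes.* We absorb the local oscillator phase in $U$. For both detectors, the bra associated with an outcome $y$ is an explicit Gaussian function of $y$ times
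$$
\langle0|\exp\big(\tfrac\kappa2\hat b^T\hat b+\ell^T\hat b\big).
$$
Here $\ell$ is linear in $y$ and can take any value in $\mathbb R^{2m}$. The constant is $\kappa=-1$ for homodyne detection and $\kappa=(r^2-1)/(r^2+1)\ne0$ for eight-port detection.

For a real symmetric $m\times m$ matrix $H$ with $\|H\|<1$, take
$$
U=\begin{pmatrix}C_+&C_-\\ \mathrm iC_-&-\mathrm iC_+\end{pmatrix},\qquad C_\pm=\sqrt{(1\pm H)/2}.
$$
The state $|s\rangle$ is proportional to $e^{\tau\hat a^{\dagger2}/2}|0\rangle$, with $\tau=(s^2-1)/(s^2+1)$. We contract the $m$ squeezed modes in the eigenbasis of $H$, using
$$
\langle0|e^{c\hat a^2/2+z\hat a}\,e^{\tau\hat a^{\dagger2}/2}|0\rangle=(1-c\tau)^{-1/2}e^{\tau z^2/[2(1-c\tau)]}.
$$
The output density becomes $w(y)|Y(A,\beta)|^2$, where $w$ is an explicit positive Gaussian factor and
$$
Y(A,\beta)=\langle0|e^{\hat a^TA\hat a/2+\beta^T\hat a}|\varphi\rangle^{\otimes m},
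$$
$$
A=\kappa\,\frac{H+\kappa\tau}{1+\kappa\tau H},\qquad
\beta=(1+\kappa\tau H)^{-1}\big[(1+\kappa\tau)C_+\ell_1+\mathrm i(1-\kappa\tau)C_-\ell_2\big].
$$
Here $\ell=(\ell_1,\ell_2)$. Inverting these relations, we reach every real symmetric $A$ with $\|A\|\le|\kappa|/2$ and every complex $\beta$, with $\|y\|=O(\|\beta\|)$.

The function $Y$ is holomorphic in $A$ and $\beta$. For $\|A\|\le3/4$ and bounded $\beta_i$, it is bounded by the norm of the Gaussian bra, which is $2^{O(m)}$.

(ii) *A simple zero.* The Bargmann function $F(z)=\langle0|e^{z\hat a}|\varphi\rangle$ is entire and satisfies $|F(z)|\le e^{|z|^2/2}$. If it had no zero, Hadamard's factorization theorem would make $|\varphi\rangle$ Gaussian, as noted in Ref. [25]. So $F(z_*+z)=cz^{j}+O(z^{j+1})$ for some $z_*$, some $c\ne0$ and some $j\ge1$.

With $G$ a standard real Gaussian variable, put
$$
F_\delta(z)=\langle0|e^{\delta\hat a^2/2+z\hat a}|\varphi\rangle=\mathbb E\,F(z+\sqrt\delta\,G).
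$$
As $\delta\to0$, dominated convergence gives
$$
\delta^{-j/2}F_\delta(z_*+\sqrt\delta\,z)\to c\,\mathbb E(z+G)^{j}=c\,\mathrm i^{-j}\mathrm{He}_{j}(\mathrm iz)
$$
locally uniformly. Hermite polynomials have simple zeros. By Hurwitz's theorem, we can fix $0<\delta\le|\kappa|/4$ such that $F_\delta$ has a simple zero $z_1$. Let $c_1=F_\delta'(z_1)\neq0$.

(iii) *The permanent.* Given a nonzero $n\times n$ integer matrix $X$, set
$$
m=2n,\qquad B=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad A=\delta\,1+\lambda B,\qquad\beta=(z_1,\dots,z_1).
$$
Then $Y$ is obtained by applying $e^{\lambda\partial^TB\partial/2}$ to a product of $2n$ copies of $F_\delta$ and evaluating at $\beta$. A term survives only if every factor is differentiated. The lowest order is therefore $\lambda^n$, where each factor is differentiated exactly once.

With $\lambda_0=|\kappa|/(4\|B\|)$, Cauchy's estimates give, for $0<\lambda\le\lambda_0/2$,
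$$
\big|Y-\lambda^nc_1^{2n}\,\mathrm{Per}X\big|\le2^{O(m)}(\lambda/\lambda_0)^{n+1}.
$$
Choose $\lambda=2^{-\mathrm{poly}}$ so that the right-hand side is below $\lambda^n|c_1|^{2n}/100$.

The same estimates bound the derivatives of $Y$ by $2^{\mathrm{poly}}$. We can thus choose a polynomial $b$, and specify $U$ and $y$ with polynomially many bits, so that throughout the bin of $y$ the amplitude moves by at most another $\lambda^n|c_1|^{2n}/100$ and $w$ moves by at most one percent. The fixed constants are supplied, to this precision, as advice.

The probability of the bin is then a known factor, at least $2^{-\mathrm{poly}}$, times $(|\mathrm{Per}X|\pm0.02)^2(1\pm0.01)$. Since $\mathrm{Per}X$ is an integer, the sampler with a large enough polynomial $b'$, together with Stockmeyer's algorithm, decides whether it vanishes. If it does not, they give $(\mathrm{Per}X)^2$ within a factor 2. This task is #P-hard by Theorem 4.3 of Ref. [1], after clearing denominators. The collapse follows as in Theorem 2(b). ∎

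Neither hypothesis can be dropped. If $|\varphi\rangle$ is Gaussian, the output distribution is Gaussian. If $r=1$, the output is obtained by applying $U$ to independent samples from the single-mode Husimi functions.

For $|\varphi\rangle\propto\hat a|s\rangle$, Theorem 3 extends the worst-case result of Ref. [9] to ordinary homodyne detection. It also answers, for exact sampling and pure states, the question raised there about other non-Gaussian inputs.

## VI. Link with experiments

The circuits of Theorem 2 use uniform constant squeezing and need no feed-forward. Their interferometer has the form $O\,\mathrm{diag}(e^{\pm\mathrm i\pi/4})\,O^T$ with $O$ real orthogonal. This is the structure that Ref. [9] relates to multi-pixel homodyne detection. Displaced photon subtraction has been demonstrated for $k=0$ [19].

The result is nevertheless asymptotic. The exponents in Eq. (3) were chosen to keep the proof short and are far beyond present experiments. Heralding $k$ subtractions at fixed squeezing also succeeds with a probability exponentially small in $k$, so an implementation would need another source for the states (1). The proof shows that any source close enough to the unbalanced cat state (4) would serve.

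## VII. Conclusions and perspectives

We have shown that passive linear optics and homodyne detection, applied to identical multi-photon-subtracted or photon-added squeezed states, produce distributions that are hard to sample approximately. The assumptions are those of Boson Sampling, the bins are inverse-polynomial, and the tolerated distance is exponentially close to one. We have also shown that every pure non-Gaussian state makes exact sampling hard.

Our proof of approximate hardness needs well-separated peaks, and hence a growing number of subtractions per mode. It does not settle approximate sampling with a single subtraction per mode, for which Theorem 3 gives only exact hardness. It would also be interesting to extend Theorem 3 to mixed states, and Theorem 2 to a constant rate of loss.

## Appendix A: Proof of Lemma 1

*Subtraction.* Put $\sigma^2=s^2-1$ and $u_0=\sigma\sqrt k=\Delta/2$. Convolution of Gaussians gives $|s\rangle\propto\int e^{-u^2/2\sigma^2}\hat T_u|0\rangle\,\mathrm du$. Also $\hat a\hat T_u|0\rangle=(u/\sqrt2)\hat T_u|0\rangle$. Hence $|s,j\rangle$ is a positive multiple of
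$$
\int_0^\infty w_j(u)\big(\hat T_u+(-1)^j\hat T_{-u}\big)|0\rangle\,\mathrm du,\qquad
w_j(u)=\Big(\frac u{u_0}\Big)^je^{-(u^2-u_0^2)/2\sigma^2}.
$$
Write $u=u_0+x$. The inequality $\ln(1+y)\le y$ gives $w_k\le e^{-x^2/2\sigma^2}$. For $|x|\le k^{1/6}$, Taylor's theorem gives
$$
\ln w_k=-x^2/\sigma^2+O(|x|^3/\sqrt k).
$$
Moreover $w_{k+1}=(1+x/u_0)w_k$. Both weights, extended by zero to $u<0$, are therefore within $O(k^{-1/2})$ of $e^{-x^2/\sigma^2}$ in $L^1$.

The vector $\int e^{-x^2/\sigma^2}\hat T_x|0\rangle\,\mathrm dx$ is a positive multiple of $|s'\rangle$, with $s'^2=(s^2+1)/2$. The two translates $\hat T_{\pm u_0}|s'\rangle$ have an exponentially small overlap. The triangle inequality and normalization complete the proof.

*Addition.* We use Bargmann functions, with norm $\pi^{-1}\int|F|^2e^{-|z|^2}\mathrm d^2z$. Put $\tau=(s^2-1)/(s^2+1)$ and $z_0=\sqrt{k/(1-\tau)}=\Delta/(2\sqrt2)$. Up to a positive factor, $\hat a^{\dagger j}|s\rangle$ is represented by
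$$
F_j(z)=(z/z_0)^j\,e^{\tau(z^2-z_0^2)/2+z_0^2/2}.
$$
With $\zeta=z-z_0$, define
$$
G(z)=e^{z_0^2/2+z_0\zeta+(2\tau-1)\zeta^2/2}.
$$
Since $|2\tau-1|<1$, this represents a fixed multiple of $\hat T_{\Delta/2}|s'\rangle$ for a fixed $s'$. Also $|G|^2e^{-|z|^2}\le e^{-c|\zeta|^2}$ for some $c>0$.

For $|\zeta|\le k^{1/6}$, Taylor's theorem gives $F_k/G=1+O(|\zeta|^3/\sqrt k)$. For all $z$, the inequality $\ln y\le y-1$ gives
$$
|F_k|^2e^{-|z|^2}\le\exp\big[-(1-\tau)(|z|-z_0)^2-2\tau(\mathrm{Im}\,z)^2\big].
$$
On the half-plane $\mathrm{Re}\,z\ge0$ we have $|\zeta|\le\big||z|-z_0\big|+2|\mathrm{Im}\,z|$, so this bound is at most $e^{-c'|\zeta|^2}$ for some $c'>0$.

Since $F_{k+1}=(1+\zeta/z_0)F_k$, the difference $F_j-G$ has norm $O(k^{-1/2})$ on this half-plane for both values of $j$. The norm of $G(-z)$ there is exponentially small. By parity, $F_j(z)-G(z)-(-1)^jG(-z)$ has norm $O(k^{-1/2})$ on the whole plane. Normalization completes the proof. ∎

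## Appendix B: Sums of uniform phases

A normalized sum of $K$ independent uniform phases has characteristic function $J_0(|\omega|/\sqrt K)^K$, where $\omega\in\mathbb R^2$. That of the standard complex Gaussian is $e^{-|\omega|^2/4}$.

For $0\le x\le1$ we have $-O(x^4)\le\ln J_0(x)+x^2/4\le0$. The two functions therefore differ by $O(|\omega|^4e^{-|\omega|^2/4}/K)$ for $|\omega|\le\sqrt K$. Outside this disc, the bound $|J_0(x)|\le\sqrt{2/(\pi x)}$ shows that both have exponentially small $L^2$ norm. By Plancherel's theorem, the two densities differ by $O(1/K)$ in $L^2$.

Both laws have second moment one. We apply the Cauchy–Schwarz inequality inside a disc of radius $\rho$ and Chebyshev's inequality outside it. This bounds the $L^1$ distance by $O(\rho/K+\rho^{-2})$, which is $O(K^{-2/3})$ for $\rho=K^{1/3}$. ∎
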